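\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\PC{\mathcal{P}}
\def\WC{\mathcal{W}}
\def\R{\mathbf{R}}
\def\E{\mathbf{E}}
\def\Pb{\mathbf{P}}
\def\1{\mathbf{1}}
\def\pa{\partial}
\def\ep{\epsilon}
\newcommand{\Pf}{\par\noindent{\em Proof. }}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Wasserstein quasi-contractive Markov semigroups, linear or nonlinear, are exactly those
generated by monotone L\'evy-Khintchine type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the cadlag Markov processes on $\R^d$, or on the closure of a convex domain, whose
transition probabilities expand the squared Wasserstein distance $W_2^2$ by at most $e^{Kt}$.
Nothing is assumed about differentiability in time, moments or boundary behaviour. These
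processes are in one-to-one correspondence with the L\'evy-Khintchine type operators that satisfy
a single monotonicity inequality, in which diffusion matrices and L\'evy measures are compared by
optimal transport. The same is proved for nonlinear Markov processes. This replaces
Kolokoltsov's sufficient Lipschitz condition by a necessary and sufficient one, and gives a
common extension of the L\'evy-Khintchine formula and of the finite-dimensional K\=omura theorem
on contraction semigroups. In dimension at least two, but not in dimension one, the
L\'evy-Khintchine form of the generator is already forced by the weaker bound in $W_1$.
\end{abstract}

\paragraph{Key words.} L\'evy-Khintchine type operators, Wasserstein-Kantorovich metric,
monotone operators, automatic differentiability, coarse Ricci curvature, nonlinear Markov
processes.

\paragraph{Running Head:} Generators of Wasserstein quasi-contractive semigroups

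\section{Introduction and formulation of main results}\label{sec1}

Throughout, $D$ is a nonempty open convex subset of $\R^d$, possibly the whole space, and $E$ is
its closure. The sup-norm is written $\|\cdot\|$, and $C^2$ is the Banach space of functions on
$\R^d$ that are bounded and continuous together with their derivatives up to the second order.
Open balls are written $B_r(x)$, with $B_r=B_r(0)$. The nearest point projection onto a closed
convex set $C$ is $\Pi_C$; it is a contraction. We abbreviate $\Pi_R=\Pi_{\bar B_R}$ and use
$\chi=\Pi_1$ as the truncation function. The letter $c$ stands for constants that may change from
line to line.

A {\it triplet} $T=(b,G,\nu)$ consists of a vector, a symmetric non-negative matrix and a L\'evy
measure, that is, a measure on $\R^d\setminus\{0\}$ integrating $|\chi|^2$. It defines the
operator
\[
L_Tf(x)=\frac12(G\nabla,\nabla)f(x)+(b,\nabla f(x))
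+\int\bigl(f(x+z)-f(x)-(\nabla f(x),\chi(z))\bigr)\nu(dz).
\]
By Courr\`ege's theorem \cite{Co}, the generator of a conservative Feller semigroup has the form
$L_{T(x)}f(x)$, {\it provided} its domain contains the smooth test functions. Two questions are
left open by this theorem: which semigroups have this property, and which families $T(x)$ occur.
Kolokoltsov \cite{Ko} gave an answer to the second one that needs no ellipticity. He showed that
bounded Lipschitz coefficients, with L\'evy measures compared in the Wasserstein metric, give rise
to a Markov semigroup, linear or nonlinear, that is Lipschitz in the same metric.

For deterministic motions both questions have a complete answer. By the theorem of K\=omura and
Crandall-Pazy \cite{Km}, \cite{CP}, \cite{Br}, continuous contraction semigroups on closed convex
sets are in one-to-one correspondence with maximal monotone operators. In particular,
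differentiability in time is a consequence of contractivity in space. Our aim is to obtain an
equally complete answer for Markov processes.

For arbitrary probability measures, $W_p^p(\mu,\eta)\in[0,\infty]$ is the infimum of $\E|X-Y|^p$
over their couplings (see \cite{Vi}). For matrices, $W_2(G,G')$ is the distance between the
centred Gaussian laws with these covariances. For L\'evy measures, $W_2^2(\nu,\nu')$ is the
infimum of $\int|z-z'|^2\pi(dzdz')$ over the measures $\pi$ on $\R^{2d}\setminus\{0\}$ whose
marginals agree with $\nu,\nu'$ away from the origin (see \cite{Ko}, \cite{FG}, \cite{GMS}). The
triangle inequality holds by the usual gluing argument. If $\pi$ is such a coupling of finite
cost, dominated convergence gives
\begin{equation}\label{defj}
j(\nu,\nu'):=\lim_{R\to\infty}\int(\Pi_Rz-\chi(z))(\nu-\nu')(dz)
=\int\bigl(z-\chi(z)-z'+\chi(z')\bigr)\pi(dzdz').
\end{equation}
For two triplets and $h\in\R^d$ we put
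\[
\WC^2(T,T')=W_2^2(G,G')+W_2^2(\nu,\nu'),
\]
\[
\Gamma_h(T,T')=2\bigl(b-b'+j(\nu,\nu'),h\bigr)+\WC^2(T,T'),
\]
with $\Gamma_h=+\infty$ if $W_2(\nu,\nu')=\infty$. When the large jumps are integrable,
$b-b'+j(\nu,\nu')$ is simply the difference of the mean velocities.

A semigroup of probability kernels $P_t(x;\cdot)$ on $E$, with $P_0(x;\cdot)=\delta_x$, will be
called {\it cadlag} if the corresponding Markov process has, for each starting point, a version
with cadlag paths in $E$. Every conservative Feller semigroup is of this kind. A family $T(x)$,
$x\in D$, is said to have {\it jumps in $E$} if $\nu(x)$ is carried by $E-x$. It is said to
{\it generate} $P_t$ if, for almost every $x\in D$,
\begin{equation}\label{gen}
\lim_{t\to0}\frac{P_tf(x)-f(x)}{t}=L_{T(x)}f(x)\quad\text{for all }f\in C^2.
\end{equation}
Thus a semigroup determines its generating family up to a null set.

\begin{theorem}\label{thlin}
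Let $K\in\R$.

(i) Every cadlag Markov semigroup on $E$ such that
\begin{equation}\label{Wlin}
W_2^2(P_t(x;\cdot),P_t(y;\cdot))\le e^{Kt}|x-y|^2,\quad x,y\in E,\ t\ge0,
\end{equation}
is generated by a family of triplets with jumps in $E$ such that
\begin{equation}\label{Mlin}
\Gamma_{x-y}(T(x),T(y))\le K|x-y|^2,\quad x,y\in D.
\end{equation}

(ii) Conversely, every such family generates one and only one cadlag Markov semigroup on $E$
satisfying \eqref{Wlin}. Moreover, $G$ and $\nu$ are locally $1/2$-H\"older in $W_2$, the drift
$b$ is locally bounded and almost everywhere continuous, and \eqref{gen} holds at each of its
points of continuity.
\end{theorem}

{\bf Remarks.} 1. All L\'evy processes satisfy \eqref{Wlin} with $K=0$, and for them (i) is the
L\'evy-Khintchine formula. For deterministic motions one gets the K\=omura correspondence in
finite dimension. No growth condition is imposed, and the coefficients may blow up at $\pa D$.
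The drift can compensate for a rough noise: for a diffusion on an interval, with $G=\sigma^2$ and
$\sigma\ge0$, condition \eqref{Mlin} says that $\sigma\in W^{1,2}_{loc}$ and
$2b'+(\sigma')^2\le K$ in the sense of distributions.

2. No boundary condition appears, because \eqref{Wlin} selects one. For instance, normally
reflected Brownian motion satisfies \eqref{Wlin} by \cite{Ta}. Hence no other cadlag Markov
semigroup on $E$ generated by $\frac12\Delta$ in $D$ (stopped, sticky, obliquely reflected, and so
on) satisfies it, whatever the value of $K$.

3. Some assumption on the paths is needed. On $\R$, follow the flow $\dot x=-x^3$ and restart it
from $+\infty$ at the ticks of a Poisson clock. This semigroup satisfies \eqref{Wlin}, but its
generator on test functions has a killing term, and it is unchanged if the restart is made from
$-\infty$.

One may ask whether the classification could be stated with It\^o equations under the usual
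monotonicity condition, that is, with transport maps in place of couplings. The familiar
obstruction to a continuous square root shows that it cannot, even in the Lipschitz class of
\cite{Ko}.

\begin{prop}
In the complex plane let $b=0$, $G=0$, $\nu(0)=0$ and $\nu(re^{i\theta})=\delta_w+\delta_{-w}$,
where $w=\min(r,1)e^{i\theta/2}$. Then \eqref{Mlin} holds for some $K$. However, the $\nu(x)$ are
not the images (away from the origin) of one measure $\lambda$ under maps $F_x$ with
$\int|F_x-F_y|^2d\lambda\le c|x-y|^2$.
\end{prop}

\Pf The local branches of $w$ have bounded derivatives, which gives the first claim. Suppose the
$F_x$ exist, and let $x_k=e^{2\pi ik/N}$, $0\le k\le N$, with $N$ large. Almost everywhere
$F_{x_k}\in\{0,\pm e^{\pi ik/N}\}$. On the set $\{F_{x_0}\ne0\}$, which has measure $2$, one of the
differences $|F_{x_{k+1}}-F_{x_k}|$ is at least $1$, for otherwise $F_{x_N}=-F_{x_0}$ although
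$x_N=x_0$. So $2\le cN(2\pi/N)^2$, which is false for large $N$.

\medskip
We turn to nonlinear processes. Let $\PC$ be the set of probability measures on $E$ with the
complete metric
\[
\rho(\mu,\eta)=\inf\bigl(\E\min(|X-Y|^2,1)\bigr)^{1/2}\le\min(1,W_2(\mu,\eta)),
\]
used in \cite{JMW}, which metrizes weak convergence. A {\it nonlinear transition function} is a
family of probability kernels $P_t(x,\mu;\cdot)$ on $E$, $\mu\in\PC$, such that
$P_0(x,\mu;\cdot)=\delta_x$ and
\[
P_{s+t}(x,\mu;\cdot)=\int P_s(x,\mu;dy)P_t(y,\mu_s;\cdot),\qquad
\mu_s:=\int P_s(x,\mu;\cdot)\mu(dx).
\]
The maps $\mu\mapsto\mu_t$ then form a nonlinear Markov semigroup. We call $P$ cadlag if, for
every $x$ and $\mu$, the process started at $x$ with transitions $P_{t-s}(\cdot,\mu_s;\cdot)$ has a
cadlag version. A family $T(x,\mu)$ generates $P$ if \eqref{gen} holds for every $\mu$ and almost
every $x$. Here is the main result; Theorem \ref{thlin} is its case $M=0$.

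\begin{theorem}\label{thmain}
Let $K\in\R$ and $M\ge0$.

(i) Every cadlag nonlinear transition function such that
\begin{equation}\label{W}
W_2^2(P_t(x,\mu;\cdot),P_t(y,\eta;\cdot))\le e^{Kt}|x-y|^2
+M\int_0^te^{K(t-s)}\rho^2(\mu_s,\eta_s)\,ds
\end{equation}
is generated by a family of triplets with jumps in $E$ such that
\begin{equation}\label{M}
\Gamma_{x-y}(T(x,\mu),T(y,\eta))\le K|x-y|^2+M\rho^2(\mu,\eta),\quad x,y\in D,\ \mu,\eta\in\PC.
\end{equation}

(ii) Conversely, every such family generates one and only one cadlag nonlinear transition
function satisfying \eqref{W}. The additional assertions of Theorem \ref{thlin} (ii) hold for
each $\mu$.
\end{theorem}

In \cite{Ko} the dependence on $\mu$ is measured in $W_2$, on the set $\PC_2$ of laws with finite
second moment. In that setting the result reads as follows.

\begin{theorem}\label{thW2}
Theorem \ref{thmain} remains true for $\PC_2$ and $W_2$ in place of $\PC$ and $\rho$, if the
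triplets are required to satisfy $\int|z|^2\nu(x,\mu;dz)<\infty$, the transition functions are
required to satisfy $\int|y-x|^2P_t(x,\mu;dy)=O(t)$ as $t\to0$ for $x\in D$, and the right hand
side of \eqref{W} is replaced by
\begin{equation}\label{W2}
e^{Kt}|x-y|^2+\bigl(e^{(K+M)t}-e^{Kt}\bigr)W_2^2(\mu,\eta).
\end{equation}
\end{theorem}

The Lipschitz hypothesis of the main theorem of \cite{Ko} implies \eqref{M} in this setting, since
$W_2(G,G')$ is at most the Hilbert-Schmidt norm of $\sqrt G-\sqrt{G'}$.

Finally, the L\'evy-Khintchine form follows from much less than \eqref{Wlin}. The hypothesis of
the next theorem says only that $P_t$ multiplies Lipschitz constants by at most $e^{Kt}$. It is a
lower bound on the coarse Ricci curvature in the sense of Ollivier \cite{Ol}.

\begin{theorem}\label{thW1}
Let $d\ge2$ and let a cadlag Markov semigroup on $E$ satisfy
$W_1(P_t(x;\cdot),P_t(y;\cdot))\le e^{Kt}|x-y|$. Then it is generated by a family of triplets, and
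for every compact $C\subset D$
\begin{equation}\label{favard}
|P_tf(x)-f(x)|\le c(C)\,t\,\|f\|_{C^2},\quad x\in C,\ t\le1,\ f\in C^2.
\end{equation}
\end{theorem}

This is false for $d=1$. A diffusion on $\R$ in natural scale, with a periodic singular speed
measure of full support, is a martingale and preserves order, so it preserves the distance $W_1$
between point masses. For almost every $x$ its mean exit time from $(x-r,x+r)$ is $o(r^2)$, while
\eqref{favard} would bound this time below by $cr^2$. We do not know whether the generator
determines the semigroup in Theorem \ref{thW1}.

Let us indicate the relation to other work. For a process whose generator is given in advance,
the link between Wasserstein estimates and infinitesimal couplings is well studied: see
\cite{CL}, \cite{RS}, \cite{NPS} for diffusions and \cite{ACJ}, \cite{KL}, \cite{LT} for jumps and
for transport costs between generators. Condition \eqref{Mlin} is the coupling form of the
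monotonicity condition for stochastic equations \cite{GK}, and maximal monotone drifts were
treated in \cite{Ce}. Comparison principles for viscosity solutions under coupling conditions on
the L\'evy measures are proved in \cite{GMS} and \cite{DFKN}. In these works the generator is part
of the data. To our knowledge, neither its existence and form under a Wasserstein bound alone nor
the resulting one-to-one correspondence has been obtained before.

The proofs borrow the coupling of L\'evy processes from \cite{Ko}, the split-step implicit scheme
from \cite{HMS}, the use of an interior ball to control a monotone field from \cite{Br},
\cite{Ce}, and sup-convolutions with Jensen's lemma from viscosity theory \cite{CIL}.
Section \ref{sec2} passes from the semigroup to the generator, Section \ref{sec3} goes back, and
Section \ref{sec4} gives the changes needed for Theorem \ref{thW2}. The tools common to both
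directions are collected in the Appendix.

To avoid repeated extraction of subsequences we fix a free ultrafilter on the positive integers.
Unless stated otherwise, limits in $n$ and the symbols $o$, $O$ are taken along it, and ``for
large $n$'' means for $n$ in one of its sets. Thus every sequence in a compact space converges. If
$F_n(p_n)\to l$ whenever $p_n\to p$ in a metric space, then for each $\ep>0$ one has
$|F_n-l|\le\ep$ on a fixed neighbourhood of $p$ for large $n$. (Otherwise choose a bad point $p_n$
within distance $1/k$ of $p$, with $k\le n$ as large as possible.) We put $\tau_n=2^{-n}$ and
assume, after a translation, that $0\in D$.

\section{Proof of Theorem \ref{thW1} and Theorem \ref{thmain} (i)}\label{sec2}

We treat the two situations together, calling them Case 1 (Theorem \ref{thW1}) and Case 2
(Theorem \ref{thmain}). In Case 1 the variable $\mu$ is to be ignored.

By right continuity of the paths, $P_t(x,\mu;\cdot)\to\delta_x$ as $t\to0$. By the assumed
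estimate and $\rho\le1$, this convergence is uniform in $\mu$ and locally uniform in $x\in E$.
Hence $\eta_t\to\mu$ as $(t,\eta)\to(0,\mu)$. Since the paths are locally bounded, the family
$\{\mu_s:s\le t_0\}$ is tight, and so $\mu_s$ is continuous in $s$.

{\bf Step 1} ({\it two-point inequalities and an interior bound}).

Let $C$ be a closed ball of diameter $\ell$ and let $t\le1$. For $x\in C\cap E$ and $X$ with law
$P_t(x,\mu;\cdot)$ put
\[
Z=\Pi_CX-x,\quad \beta_t(x,\mu)=\E Z,\quad V_t(x,\mu)=\E|Z|^2,\quad q_t=|\beta_t|+V_t.
\]
Primes will refer to a second point $(y,\eta)$. Put $h=x-y$ and couple $X,X'$ optimally.

In Case 2, since $\Pi_C$ is a contraction, $\E|h+Z-Z'|^2\le|h|^2+2t\gamma$ with
$\gamma=c|h|^2+c\sup_{s\le t}\rho^2(\mu_s,\eta_s)$. Therefore
\begin{equation}\label{mono}
(\beta_t-\beta_t',h)\le t\gamma,
\end{equation}
\begin{equation}\label{var2}
\E|Z-Z'|^2\le2|h|\,|\beta_t-\beta'_t|+2t\gamma.
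\end{equation}
In Case 1 let $h\ne0$, let $e=h/|h|$, and let $v^\perp$ denote the component of a vector $v$
orthogonal to $h$. Then $|v^\perp|^2\le2|v|(|v|-(v,e))$. For $v=h+Z-Z'$ we have $|v|\le\ell$ and
$\E|v|\le(1+ct)|h|$. This gives \eqref{mono} with $\gamma=c|h|^2$, and
\begin{equation}\label{var1}
\E|(Z-Z')^\perp|^2\le2\ell\bigl(|\beta_t-\beta'_t|+ct|h|\bigr).
\end{equation}

Let $A\subset(C\cap E)\times\PC$, and suppose the convex hull of the projection of $A$ to $\R^d$
contains $B_r(x)$. We claim that for every $\mu$
\begin{equation}\label{harn}
q_t(x,\mu)\le c(r,\ell)\bigl(t+\sup_Aq_t\bigr).
\end{equation}
Indeed, for each unit vector $e$ there is $(y,\eta)\in A$ with $(x-y,e)\ge r/2$. Taking $e$ along
$\beta_t(x,\mu)$ and using \eqref{mono} bounds $|\beta_t(x,\mu)|$. In Case 2, \eqref{var2} then
bounds $V_t(x,\mu)$. In Case 1 choose $y_1$ in $A$ with $|x-y_1|\ge r/2$, then a unit vector
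$e\perp x-y_1$ (here $d\ge2$ is used), and then $y_2$ in $A$ with $(x-y_2,e)\ge r/2$. The sine of
the angle between $x-y_1$ and $x-y_2$ is at least $r/(2\ell)$. So $|Z|$ is controlled by its
components orthogonal to these two vectors, and \eqref{var1} applies to each of them.

{\bf Step 2} ({\it the local characteristics are of order $t$}).

The idea is that characteristics of larger order would expel the process from some ball
instantly. Let $B'\subset D$ be a ball. Start the process at its centre, with any fixed $\mu$, and
let $\zeta$ be the exit time from $B'$; it is almost surely positive. Suppose that a bounded
function $\Psi$ satisfies $P_t\Psi-\Psi\ge\lambda t\ge0$ on $B'\times\PC$. Optional stopping for
the chain $X_{kt}$ gives $\lambda\,\E\min(\zeta,1)\le2\|\Psi\|$. Thus
\begin{equation}\label{noexit}
\inf_{B'\times\PC}(P_t\Psi-\Psi)\le c(B')\|\Psi\|\,t,\quad t\le1.
\end{equation}

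Now let $C=\bar B_{3r_0}(x_*)\subset D$ and $B=B_{r_0}(x_*)$. We show that $q_t\le ct$ on
$B\times\PC$. Suppose, on the contrary, that $\sup_{B\times\PC}q_{t_n}/t_n\to\infty$. Fix
$\mu^0\in\PC$, and let $\alpha_n$ be $t_n$ plus a median of $q_{t_n}(\cdot,\mu^0)$ with respect to
Lebesgue measure on $B$. The subset of $B$ where $q_{t_n}(\cdot,\mu^0)\le\alpha_n$ has at least
half the volume of $B$. So its convex hull contains a ball of radius $3r$, where $r>0$ depends
only on $d$ and $r_0$. The centres of these balls converge to a point $z$, and \eqref{harn} gives
\begin{equation}\label{refball}
q_{t_n}\le c\alpha_n\quad\text{on }B_r(z)\times\PC
\end{equation}
for large $n$.

We first prove that
\begin{equation}\label{supbound}
\sup_{B\times\PC}q_{t_n}=O(\alpha_n).
\end{equation}
If not, there are $x_n\to x\in\bar B$ and $\mu^n$ with $q_{t_n}(x_n,\mu^n)/\alpha_n\to\infty$. Put
$y_0=(3x-z)/2$ and $B'=B_{r/8}(y_0)\subset C$. For large $n$ and any $y\in B'$, the convex hull of
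$y$ and $B_r(z)$ contains $B_{r/6}(x_n)$. By \eqref{harn} and \eqref{refball},
\[
\inf_{B'\times\PC}q_{t_n}/\alpha_n\to\infty.
\]
Comparing $y$ with all the points of $B_r(z)$ in \eqref{mono} gives, for
$\beta=\beta_{t_n}(y,\eta)$,
\[
(\beta,y-z)+r|\beta|\le c\alpha_n.
\]
Take $\psi(y)=|y-y_0|^2-(y,y_0-z)$ and $\Psi=\psi\circ\Pi_C$. On $B'\times\PC$,
\[
P_{t_n}\Psi-\Psi=V_{t_n}+3(\beta,y-y_0)-(\beta,y-z)\ge V_{t_n}+\frac58r|\beta|-c\alpha_n.
\]
Since $\alpha_n\ge t_n$, this contradicts \eqref{noexit}. So \eqref{supbound} holds, and in
particular $t_n=o(\alpha_n)$.

The fields $g_n=\beta_{t_n}/\alpha_n$ are now bounded on $B\times\PC$. Let
$g(x)=\lim g_n(x,\mu^0)$. By \eqref{mono}, whenever $x_n\to x\in B$ and the $\mu^n$ are arbitrary,
the limit $v$ of $g_n(x_n,\mu^n)$ satisfies $(v-g(y),x-y)\le0$ for all $y\in B$. By
Proposition \ref{propmon}, $g$ is almost everywhere continuous, and $v=g(x)$ at its points of
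continuity. If $g(x)\ne0$ at such a point, then $\Psi=(g(x),\Pi_C\,\cdot)$ violates
\eqref{noexit} on a small ball around $x$. So $g=0$ almost everywhere, and then everywhere by
monotonicity. Hence $\beta_{t_n}=o(\alpha_n)$, uniformly in $\mu$ and locally uniformly in $B$.

Apply \eqref{noexit} to $\Psi=|\Pi_C\,\cdot|^2$, for which
$P_t\Psi(y)-\Psi(y)=V_t+2(y,\beta_t)$. We find that every ball with closure in $B$ contains points
$y_n$ with $q_{t_n}(y_n,\eta^n)=o(\alpha_n)$ for suitable $\eta^n$. Let $B''$ be a smaller ball
concentric with $B$ and having more than half its volume. Choose finitely many small balls inside
$B$ such that any selection of one point from each has a convex hull containing a fixed
neighbourhood of $\bar B''$. Then \eqref{harn} gives $q_{t_n}=o(\alpha_n)$ uniformly on
$B''\times\PC$. This contradicts the definition of $\alpha_n$, because $t_n=o(\alpha_n)$.

Thus $q_t\le ct$ on $B\times\PC$. For $x\in B$ one has $X=x+Z$ unless $|Z|\ge2r_0$. Taylor's
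formula and a covering argument now give \eqref{favard}, uniformly in $\mu$.

{\bf Step 3} ({\it there are no jumps to infinity}).

Let $C\subset D$ be any compact set with nonempty interior, and let $p=1$ or $2$ according to the
case. For $x,y\in C$ the optimal coupling satisfies $\E|X-X'|^p\le|h|^p+ct$. Let $H$ be the event
that $|X-x|>1$ or $|X'-y|>1$. Outside $H$,
\[
|X-X'|^p\ge|h|^p+\bigl(w,\chi(X-x)-\chi(X'-y)\bigr),
\]
where $w$ is a subgradient of $|\cdot|^p$ at $h$. By \eqref{favard}, $\Pb(H)$ and the means of the
two truncated increments are $O(t)$. Hence $\E(|X-X'|^p\1_H)\le ct$, and for large $R$
\[
\sup_{C\times\PC}P_t(\cdot\,;\{|y|>2R\})\le\inf_{C\times\PC}P_t(\cdot\,;\{|y|>R\})+ct/R.
\]
Start the process at an interior point of $C$, and let $\zeta$ be its exit time from $C$. If
$C\subset B_R$, the events $\{X_0,X_t,\dots,X_{kt}\in C,\ |X_{(k+1)t}|>R\}$, $kt\le1$, are
disjoint. Summing their probabilities shows that the last infimum is at most
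\[
t\,\Pb\Bigl(\sup_{s\le2}|X_s|>R\Bigr)\Big/\E\min(\zeta,1).
\]
This probability tends to zero as $R\to\infty$. Together with \eqref{favard}, this means that
$S_n=P_{\tau_n}$ is a scheme in the sense of the Appendix.

For {\it every} $(x,\mu)\in D\times\PC$ we define $T(x,\mu)$ as the limit triplet
(Proposition \ref{proptrip}) of the increments $X-x$ over the times $\tau_n$. This family has
jumps in $E$, because $E$ is closed.

{\bf Step 4} ({\it existence of the derivative}).

Use the notation of Step 1 with $C=\bar B_R$, $R$ an integer. By \eqref{favard}, $q_t/t$ is
locally bounded in $D\cap B_R$, uniformly in $\mu$. Let $g_R=\lim\beta_{\tau_n}/\tau_n$. Fix
$\mu$. By \eqref{mono} and Proposition \ref{propmon}, almost every $x\in D$ is a point of
continuity of $g_R(\cdot,\mu)$ for all $R>|x|$. For such an $x$,
\begin{equation}\label{betaconv}
\beta_{\tau_n}(x_n,\mu^n)/\tau_n\to g_R(x,\mu)\quad\text{whenever }(x_n,\mu^n)\to(x,\mu).
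\end{equation}
We claim that the limit triplet $T'$ of the increments from $(x_n,\mu^n)$ is then $T(x,\mu)$.

Put $\phi_n(y,\eta;\xi)=\tau_n^{-1}(\E e^{i(\xi,Z)}-1)$, where $Z$ is the projected increment from
$(y,\eta)$. For $y$ near $x$ these functions are locally Lipschitz in $\xi$, uniformly in $n$, $y$
and $\eta$. For real $u,u'$,
\[
|(e^{iu}-iu)-(e^{iu'}-iu')|\le|u-u'|(|u|+|u'|).
\]
By this inequality, the Cauchy-Schwarz inequality and \eqref{betaconv}, the values of
$\phi_n(\cdot\,;\xi_n)$, $\xi_n$ bounded, along two sequences tending to $(x,\mu)$ have the same
limit as soon as $\E(\xi_n,Z-Z')^2=o(\tau_n)$.

In Case 2 this condition always holds, by \eqref{var2}. In Case 1 it holds, by \eqref{var1} and
\eqref{betaconv}, if $\xi_n$ is orthogonal to the difference of the two points. Given $\xi$, take
a unit vector $e\perp\xi$ and put
\[
z_n=x+(|x_n-x|^{1/2}+1/n)e.
\]
The component $\xi_n$ of $\xi$ orthogonal to $z_n-x_n$ tends to $\xi$. So we may compare $x$ with
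$z_n$ at $\xi$, and $z_n$ with $x_n$ at $\xi_n$.

In both cases, therefore, $\phi_n(x_n,\mu^n;\xi)$ and $\phi_n(x,\mu;\xi)$ have the same limit. In
other words, $L_{T'}$ and $L_{T(x,\mu)}$ agree at $x$ on the function $e^{i(\xi,\Pi_R\cdot)}$.
Letting $R\to\infty$ proves the claim.

Apply Proposition \ref{propscheme} (b) with the curve $m_t=\mu_t$. The iterates of the scheme are
$P_{\lceil t/\tau_n\rceil\tau_n}(x,\mu;\cdot)$, and they converge to $P_t(x,\mu;\cdot)$ by right
continuity. This yields \eqref{gen} and completes the proof of Theorem \ref{thW1}.

{\bf Step 5} ({\it monotonicity}).

In Case 2 fix any $(x,\mu)$ and $(y,\eta)$ in $D\times\PC$, with triplets $T,T'$. The optimally
coupled increments $(X-x,X'-y)$ over the times $\tau_n$ have a limit triplet in $\R^{2d}$. Its
matrix has the diagonal blocks $G,G'$, and its L\'evy measure $\pi$ couples $\nu,\nu'$. With the
truncation $(\chi(z),\chi(z'))$ its drift is $(b,b')$. Test it on $\min(|h+z-z'|^2,A)$, use
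\eqref{W} and let $A\to\infty$. The result is
\[
2(b-b',h)+W_2^2(G,G')+\int\bigl[|z-z'|^2+2(h,z-\chi(z)-z'+\chi(z'))\bigr]\pi(dzdz')
\]
\[
\le K|h|^2+M\rho^2(\mu,\eta).
\]
The second term of the integrand is $O(|z-z'|)$ and vanishes outside a set of finite
$\pi$-measure. So $\pi$ has finite cost, and \eqref{M} follows from \eqref{defj}.

\section{Proof of Theorem \ref{thmain} (ii)}\label{sec3}

{\bf Step 1} ({\it regularity of the coefficients}).

Fix $\mu^0$, let $\nu_0=\nu(0,\mu^0)$, and put $a(x,\mu)=b(x,\mu)+j(\nu(x,\mu),\nu_0)$. As $j$ is
additive, \eqref{M} becomes
\begin{equation}\label{Ma}
2(a(x,\mu)-a(y,\eta),x-y)+\WC^2(T(x,\mu),T(y,\eta))\le K|x-y|^2+M\rho^2(\mu,\eta).
\end{equation}
Let $y$ run over the vertices of a simplex surrounding $x$, with $\eta=\mu^0$. This shows that $a$
is bounded on $C\times\PC$ for every compact $C\subset D$. On such a set, therefore,
\[
\WC^2(T(x,\mu),T(y,\eta))\le c|x-y|+M\rho^2(\mu,\eta).
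\]
It follows that $G$ and $\int|\chi|^2d\nu$ are bounded there, and that
\[
\nu\{|z|>2R\}\le\nu_0\{|z|>R\}+c/R^2.
\]
By \eqref{defj} and the Cauchy-Schwarz inequality, $|j(\nu,\nu')|\le cW_2(\nu,\nu')$ there. So
$b-a$ is continuous, and bounded on $C\times\PC$. With Proposition \ref{propmon}, this proves the
stated regularity of the coefficients.

Put $T^0=(b-a,G,\nu)$. For $f\in C^2$ the integrand in $L_Tf$ changes by at most
$c|z-z'|(|\chi(z)|+|\chi(z')|)$ when $z$ is replaced by $z'$. Hence $L_{T^0(x,\mu)}f$ depends
continuously on $(x,\mu)$ in the sup-norm.

Let $A(x,\mu)$ be the convex hull of $\bigcap_{r>0}\overline{a(B_r(x),\mu)}$. This is a nonempty
compact convex set, upper semicontinuous in $x$. By the continuity of $(G,\nu)$, inequality
\eqref{Ma} remains true when the two values of $a$ are replaced by any elements of $A(x,\mu)$ and
$A(y,\eta)$.

{\bf Step 2} ({\it a quasi-contractive scheme}).

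Let $C_n\subset D$ be increasing compact convex sets whose interiors exhaust $D$. For large $n$
put $\tau=\tau_n$ and $\lambda=\tau/(1+K\tau)$. Given $x\in E$ and $\mu$, Kakutani's theorem,
applied to $(y,v)\mapsto\{\Pi_{C_n}(x+\lambda v)\}\times A(y,\mu)$, provides
\[
y=\Pi_{C_n}(x+\lambda v),\qquad v\in A(y,\mu).
\]
For two such solutions, the variational inequality for the projection gives
$|y-y'|^2\le(x-x'+\lambda(v-v'),y-y')$. Hence
$|y-y'|^2\le|x-x'|^2+2\lambda(v-v',y-y')$. Inserting \eqref{Ma} and dividing by $1-K\lambda$ yields
\begin{equation}\label{resolv}
|y-y'|^2+\tau\WC^2(T(y,\mu),T(y',\mu'))\le(1+K\tau)|x-x'|^2+M\tau\rho^2(\mu,\mu').
\end{equation}
In particular $y$ is unique. Let $Y$ be the value at time $\tau$ of the L\'evy process with
triplet $T^0(y,\mu)$, and let $S_n(x,\mu;\cdot)$ be the law of $\Pi_E(y+Y)$.

As in \cite{Ko}, couplings of the Gaussian parts and of the L\'evy measures define a L\'evy
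process in $\R^{2d}$ that couples $Y$ and $Y'$. By \eqref{defj} and the choice of $a$, the
difference $Y-Y'$ has mean zero. Its variance is $\tau$ times the total cost of the two couplings.
So \eqref{resolv} gives
\begin{equation}\label{onestep}
W_2^2(S_n(x,\mu;\cdot),S_n(x',\mu';\cdot))\le(1+K\tau)|x-x'|^2+M\tau\rho^2(\mu,\mu').
\end{equation}

Let $x$ range over a compact subset of $D$, and let $n$ be large. Then $x\in C_n$, so that
\[
|y-x|^2\le\lambda(v,y-x)\le\lambda(a(x,\mu),y-x)+\frac12K\lambda|y-x|^2.
\]
Thus $|y-x|\le c\tau$, the point $y$ is interior to $C_n$, and $y=x+\lambda v$. Apply Dynkin's
formula for the L\'evy process to $f\in C^2$, and to $g(\cdot/R)$, where $g\in C^2$ is
non-negative, vanishes at $0$ and equals $1$ outside $B_1$. With the bounds of Step 1, this gives
the two estimates \eqref{scheme} for the law of $y+Y$. They survive the projection $\Pi_E$, which
fixes a neighbourhood of $x$ and does not increase the distance to $x$. So $S_n$ is a scheme.

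Suppose that $b(\cdot,\mu)$, and hence $a(\cdot,\mu)$, is continuous at $x$, and let
$(x_n,\mu^n)\to(x,\mu)$. By \eqref{Ma} and Proposition \ref{propmon}, the corresponding $v_n$ tend
to $a(x,\mu)$. By Dynkin's formula and the continuity of $L_{T^0}f$, the increments
$\lambda v_n+Y$ then have the limit triplet $T(x,\mu)$. Since the jumps are in $E$, the operator
$L_{T(x,\mu)}$ takes the same value at $x$ on $f$ and on $f\circ\Pi_E$. Therefore
\begin{equation}\label{consist}
\tau_n^{-1}\bigl(S_nf(x_n,\mu^n)-f(x_n)\bigr)\to L_{T(x,\mu)}f(x),\quad f\in C^2.
\end{equation}

{\bf Step 3} ({\it passage to the limit}).

For a continuous curve $m$ in $\PC$ consider the iterates $S^n_t(x;m)$ defined in the Appendix. By
Proposition \ref{propscheme} (c) they are tight, uniformly for bounded $t$. Let $Q_t(x;m)$ be
their weak limit. Iterating \eqref{onestep} and using the lower semicontinuity of $W_2$, we get
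\begin{equation}\label{stab}
W_2^2(Q_t(x;m),Q_t(x';m'))\le e^{Kt}|x-x'|^2+M\int_0^te^{K(t-s)}\rho^2(m_s,m'_s)\,ds.
\end{equation}

The composition of $S^n_s(\cdot\,;m)$ with $S^n_t(\cdot\,;m_{s+\cdot})$ differs from
$S^n_{s+t}(\cdot\,;m)$ by at most one step and by a shift of the curve by less than $\tau_n$. The
first difference is negligible by Proposition \ref{propscheme} (a) and tightness, and the second
by \eqref{onestep}. The iterates map a bounded Lipschitz function to a uniformly Lipschitz family,
so compositions pass to the limit:
\[
Q_{s+t}(x;m)=\int Q_s(x;m)(dy)\,Q_t(y;m_{s+\cdot}).
\]
Proposition \ref{propscheme} (a) and tightness also show that the corresponding Markov process $X$
is stochastically continuous.

By Proposition \ref{propscheme} (c), the process $e^{-c_1t}\psi_R(X_t)+(t_0-t)\kappa(R)$ is a
non-negative supermartingale on $[0,t_0]$. Letting $R\to\infty$ in the maximal inequality shows
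that $X$ is almost surely bounded on the rationals of $[0,t_0]$. For bounded Lipschitz $f$ and
rational $t$, the martingales $s\mapsto Q_{t-s}f(X_s;m_{s+\cdot})$ have one-sided limits along the
rationals. On a bounded path they approximate $f(X_s)$ uniformly when $t-s$ is small. So $f(X_s)$
has one-sided limits too. Using countably many $f$, we conclude that $X$ has a cadlag version.

Given $\mu$, the map $m\mapsto\int Q_\cdot(x;m)\mu(dx)$ acts on continuous curves. By
\eqref{stab}, $\rho\le W_2$ and Picard iteration, it has a unique fixed point $\mu_\cdot$. By
uniqueness, $\mu_{s+\cdot}$ is the fixed point belonging to $\mu_s$. Hence
$P_t(x,\mu;\cdot)=Q_t(x;\mu_\cdot)$ is a cadlag nonlinear transition function, and it satisfies
\eqref{W}. By \eqref{consist} and Proposition \ref{propscheme} (b), \eqref{gen} holds at every
point of continuity of $b(\cdot,\mu)$.

{\bf Step 4} ({\it uniqueness}).

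Let $P$ and $\tilde P$ be cadlag, satisfy \eqref{W} and be generated by the same family.
Section \ref{sec2} applies to both. Fix $\mu$ and $t_0$, and let $\mu_s,\tilde\mu_s$ be the two
curves issued from $\mu$.

Consider the set of $(s,z)\in(0,t_0)\times D$ such that
$\tau_n^{-1}(P_{\tau_n}-\tilde P_{\tau_n})e^{i(\xi,\cdot)}(z,\mu_s)$ tends to zero in the ordinary
sense for all rational $\xi$. It is Borel, and it has full measure by Fubini's theorem. On this
set the limit triplets of $P$ and $\tilde P$ at $(z,\mu_s)$ coincide. We write $L$ for the common
operator.

Let $f,g$ be bounded Lipschitz functions on $E$ with $f(x)-g(y)\le|x-y|^2$. Put
\[
u(s,x)=P_{t_0-s}f(x,\mu_s),\qquad v(s,y)=\tilde P_{t_0-s}g(y,\tilde\mu_s).
\]
These functions are bounded and uniformly Lipschitz in space. They are continuous, since
$u(s,\cdot)$ is obtained by applying $P_\tau(\cdot,\mu_s;\cdot)$ to $u(s+\tau,\cdot)$, and
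similarly for $v$. Let $k(s)=2e^{K(t_0-s)}$ and $k_*=\max_{[0,t_0]}k$. Define
\[
u^\ep(s,z)=\max_{(r,x)\in[0,t_0]\times E}\bigl[u(r,x)-k(r)|x-z|^2-(r-s)^2/\ep\bigr],
\]
\[
v_\ep(s,z)=\min_{(r',y)\in[0,t_0]\times E}\bigl[v(r',y)+k(r')|y-z|^2+(r'-s)^2/\ep\bigr].
\]
The functions $u^\ep$ and $-v_\ep$ are bounded, continuous and semiconvex on $[0,t_0]\times E$.
The optimizers satisfy $|r-s|,|r'-s|\le c_0\sqrt\ep$ and $|x-z|,|y-z|\le c_0$.

Suppose that $(r,x)$ is optimal for $(s,z)$, with $r,s<t_0$. For small $\tau$ and all $x',z'\in E$,
\[
u(r+\tau,x')-u^\ep(s+\tau,z')\le k(r+\tau)|x'-z'|^2+(r-s)^2/\ep.
\]
Integrate this against an optimal coupling of $P_\tau(x,\mu_r;\cdot)$ and $P_\tau(z,\mu_s;\cdot)$.
By \eqref{W}, as $\tau\to0$,
\[
\int u^\ep(s+\tau,z')P_\tau(z,\mu_s;dz')-u^\ep(s,z)\ge-Mk_*\tau\rho^2(\mu_r,\mu_s)+o(\tau).
\]
The same argument applies to $v_\ep$, using $\tilde P_\tau(y,\tilde\mu_{r'};\cdot)$ and
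$\tilde P_\tau(z,\mu_s;\cdot)$. Semiconvex functions have second order expansions almost
everywhere (Alexandrov's theorem). So Proposition \ref{proptrip} gives, for almost all $z\in D$
and $0<s<t_0-c_0\sqrt\ep$,
\begin{equation}\label{subsol}
(\pa_s+L)(u^\ep-v_\ep)(s,z)\ge-Mk_*\rho^2(\mu_s,\tilde\mu_s)-\theta(\ep).
\end{equation}
Here $\theta(\ep)\to0$ as $\ep\to0$, by the uniform continuity of the two curves.

Let $w(s)$ be a smooth majorant of $\rho^2(\mu_s,\tilde\mu_s)$. Let $\delta>0$ and
$A=1+\|f\|+\|g\|$. With $\psi_R,c_1,\kappa$ from Proposition \ref{propscheme} (c) for the scheme
$P_{\tau_n}$, put
\[
\Phi(s,z)=u^\ep-v_\ep-Ae^{c_1(t_0-s)}\psi_R(z)-Mk_*\int_s^{t_0}w(r)\,dr-\delta(t_0-s)-\frac\delta s.
\]
Choose $R$ so large that $Ae^{c_1t_0}\kappa(R)\le\delta/4$. For small $\ep$, \eqref{subsol} and
$L\psi_R\le c_1\psi_R+\kappa(R)$ give
\begin{equation}\label{strict}
(\pa_s+L)\Phi\ge\delta/2\quad\text{almost everywhere on }(0,t_0-c_0\sqrt\ep)\times(D\cap B_R).
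\end{equation}
We claim that $\Phi\le\delta$ on $(0,t_0]\times E$ if $\ep$ is small enough. If not, then by the
choice of $A$ the function $\Phi$ attains a maximum greater than $\delta$ at a point $(s_1,z_1)$
with $|z_1|<R$.

If $s_1\ge t_0-c_0\sqrt\ep$, the optimal $r,r'$ are close to $t_0$, and the optimal $x,y$ lie in a
fixed compact set. Then, as $\ep\to0$,
\[
\Phi(s_1,z_1)\le f(x)-g(y)-2|x-z_1|^2-2|y-z_1|^2+o(1)\le o(1).
\]
So this case is excluded for small $\ep$.

Next we show that $z_1\notin\pa D$; this is the reason why no boundary condition is needed.
Freeze the optimizers belonging to $(s_1,z_1)$ and use $\psi_R(z)\le|z|^2/R^2$. We see that $z_1$
minimizes over $E$ the function
\[
z\mapsto k(r)|x-z|^2+k(r')|y-z|^2+Ae^{c_1(t_0-s_1)}R^{-2}|z|^2.
\]
Its unconstrained minimizer is a convex combination of $x,y\in E$ and $0\in D$ with a positive
weight on $0$. It therefore lies in $D$, and so it is $z_1$.

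Make the maximum strict by subtracting from $\Phi$ a small multiple of a non-negative $C^2$
function that vanishes only at $(s_1,z_1)$ and equals $1$ far from it. We use Jensen's lemma in
the following form (see \cite[Lemma A.3]{CIL} and its proof). If a semiconvex function on a closed
ball has a strict maximum at the centre, then the points where its perturbations by linear
functions of slope at most $\delta'$ attain their maximum over the ball form a set of positive
measure, for any $\delta'>0$.

Apply this on a small ball around $(s_1,z_1)$, and cut off the linear functions smoothly outside
the ball. For small $\delta'$ the maxima are global. We thus find a function $\varphi$, as small in
$C^2$ as we please, such that $\Phi+\varphi$ has a global maximum at a point of the ball where
$\Phi$ has a second order expansion and \eqref{strict} holds. At that point
$(\pa_s+L)(\Phi+\varphi)\le0$, since the jumps are in $E$. On the other hand,
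$|(\pa_s+L)\varphi|\le c\|\varphi\|_{C^2}$ on the ball, by \eqref{favard}. This contradicts
\eqref{strict} and proves the claim.

As $u-v\le u^\ep-v_\ep$, we may let successively $R\to\infty$, $\delta\to0$ and $s\to0$, and then
take the infimum over $w$. We obtain
\[
P_{t_0}f(x,\mu)-\tilde P_{t_0}g(x,\mu)\le Mk_*\int_0^{t_0}\rho^2(\mu_s,\tilde\mu_s)\,ds.
\]
By Kantorovich duality \cite[Theorem 5.10]{Vi}, the supremum of the left hand side over $f,g$ is
$W_2^2(P_{t_0}(x,\mu;\cdot),\tilde P_{t_0}(x,\mu;\cdot))$. Integration in $x$ shows that the right
hand side also bounds $\rho^2(\mu_{t_0},\tilde\mu_{t_0})$. Since $t_0$ is arbitrary, Gronwall's
lemma gives $\mu_s=\tilde\mu_s$, and hence $P=\tilde P$.

\section{Proof of Theorem \ref{thW2}}\label{sec4}

The arguments above are repeated with $\rho=W_2$, all estimates being now uniform on bounded
subsets of $\PC_2$. In Steps 2 and 3 of Section \ref{sec2} the bounded set is enlarged so as to
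contain one trajectory $\{\mu_s:s\le2\}$. Condition \eqref{W} was used only through the continuity
it implies and through its form for small $t$, and both are shared by \eqref{W2}. Two points
remain to be checked.

First let $P$ be given. Then $W_2(P_t(x,\mu;\cdot),\delta_x)\to0$ for $x\in D$. By \eqref{W2} this
extends to $x\in E$, with the bound $c(1+|x|)$ for small $t$. Hence $W_2(\mu_t,\mu)\to0$.
Integrating \eqref{W2} against an optimal coupling gives
\begin{equation}\label{flowlip}
W_2^2(\mu_t,\eta_t)\le e^{(K+M)t}W_2^2(\mu,\eta).
\end{equation}
These two facts give the continuity properties stated at the beginning of Section \ref{sec2}.
Testing the limit triplets on $\min(|z|^2,A)$ shows that their L\'evy measures have finite second
moments.

Now let the triplets be given. By Step 1 of Section \ref{sec3}, the second moments of $\nu$ are
locally bounded. So the increments of $S_n$ have mean and second moment $O(\tau_n)$, locally
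uniformly in $D$. In the proof of Proposition \ref{propscheme} (c) we may then omit the projection
$\Pi_R$, replace $\chi$ by the identity, and write $1+|x|$ for $R$. Taking any $x_0\in D$ as the
origin, we get
\[
\int|y-x_0|^2S_n(x,\mu;dy)\le(1+c\tau_n)|x-x_0|^2+c\tau_n.
\]
Hence $W_2^2(Q_t(x_0;m),\delta_{x_0})\le ct$ on bounded time intervals. As above, the curve
$\hat m_t=\int Q_t(x;m)\mu(dx)$ lies in $\PC_2$ and is $W_2$-continuous at $t=0$. It is continuous
everywhere, because \eqref{stab} gives
\[
W_2^2(\hat m_{t+s},\hat m_t)\le e^{Kt}W_2^2(\hat m_s,\mu)
+M\int_0^te^{K(t-r)}W_2^2(m_{r+s},m_r)\,dr.
\]
So the fixed point can be found among the continuous curves in $\PC_2$. Finally, \eqref{stab} and
Gronwall's lemma give \eqref{flowlip}, and substituting this in \eqref{stab} gives \eqref{W2}.

\appendix

\section{Limit triplets, monotone fields and schemes}

The first statement is the classical compactness argument behind the L\'evy-Khintchine formula.

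\begin{prop}\label{proptrip}
Let $Z_n$ be random vectors such that $|\E\chi(Z_n)|+\E|\chi(Z_n)|^2\le c\tau_n$ and
$\Pb(|Z_n|>R)\le\tau_n\kappa(R)$, where $\kappa(R)\to0$ as $R\to\infty$. Then there is a unique
triplet $T$, called their limit triplet, such that
\[
\tau_n^{-1}\bigl(\E g_n(Z_n)-g_n(0)\bigr)\to L_Tg(0)
\]
whenever the $g_n$ are uniformly bounded, converge locally uniformly to a continuous $g$, and
satisfy
\[
g_n(z)-g_n(0)=(p_n,z)+\frac12(Hz,z)+o(|z|^2+\tau_n),\quad z\to0,\ n\to\infty,
\]
with $p_n\to p$. Here $p$ and $H$ serve as the derivatives of $g$ at $0$.
\end{prop}

\Pf The measures $\tau_n^{-1}|\chi(z)|^2\Pb(Z_n\in dz)$ are bounded and tight. Write their weak
limit, away from the origin, as $|\chi|^2\nu$. Put $b=\lim\tau_n^{-1}\E\chi(Z_n)$ and
\[
G=\lim\tau_n^{-1}\E\,\chi(Z_n)\otimes\chi(Z_n)-\int\chi\otimes\chi\,d\nu\ge0.
\]
The remainder $g_n-g_n(0)-(p_n,\chi)-\frac12(H\chi,\chi)$ is bounded, converges locally uniformly,
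and is $o(|z|^2+\tau_n)$ near the origin. So its expectation divided by $\tau_n$ tends to the
$\nu$-integral of its limit. This is the assertion. Uniqueness follows by taking exponentials for
$g$.

\begin{prop}\label{propmon}
Let a vector field $g$ on an open convex set $O$ satisfy $(g(x)-g(y),x-y)\le c|x-y|^2$. Then $g$ is
continuous almost everywhere. If $g$ is continuous at $x$ and $(v-g(y),x-y)\le c|x-y|^2$ for all
$y\in O$, then $v=g(x)$.
\end{prop}

\Pf The field $cx-g(x)$ is monotone, and monotone fields on open sets are almost everywhere
continuous \cite{AA}. For the second claim take $y=x-\ep e$ with an arbitrary vector $e$, divide
by $\ep$ and let $\ep\to0$.

\medskip
By a {\it scheme} we mean a sequence of probability kernels $S_n(x,\mu;\cdot)$ on $E$ with two
properties. First,
\[
W_1(S_n(x,\mu;\cdot),S_n(y,\mu;\cdot))\le(1+c\tau_n)|x-y|.
\]
Second, for each compact $C\subset D$ there is a bounded function $\kappa_C$ on $[1,\infty)$,
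vanishing at infinity, such that for large $n$ and all $(x,\mu)\in C\times\PC$
\begin{equation}\label{scheme}
|S_nf(x,\mu)-f(x)|\le c(C)\tau_n\|f\|_{C^2},\qquad S_n(x,\mu;\{|y-x|>R\})\le\tau_n\kappa_C(R).
\end{equation}
The increments of a scheme from points of $C$ satisfy the hypotheses of
Proposition \ref{proptrip}. For a continuous curve $m$ in $\PC$, let $X_k$ be the chain started at
$x$ whose transition from time $k$ to $k+1$ is $S_n(\cdot,m_{k\tau_n};\cdot)$. We denote by
$S^n_t(x;m)$ the law of $X_N$, where $N=\lceil t/\tau_n\rceil$.

\begin{prop}\label{propscheme}
Let $S_n$ be a scheme.

(a) For bounded Lipschitz $f$ put $\omega(R,t)=\lim_n\sup|S^n_sf(y;m)-f(y)|$, the supremum being
over $s\le t$, $y\in E\cap B_R$ and all curves $m$. Then $\omega(R,t)\to0$ as $t\to0$.

(b) Let $f\in C^2$ and $x\in D$. If $\tau_n^{-1}(S_nf(x_n,\mu^n)-f(x_n))\to l$ whenever
$(x_n,\mu^n)\to(x,m_0)$, then
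\[
\lim_{t\to0}\frac1t\Bigl(\lim_nS^n_tf(x;m)-f(x)\Bigr)=l.
\]

(c) Suppose that the first property of a scheme holds for $W_2$, and let
$\psi_R(x)=\min(|x|^2/R^2,1)$. There are $c_1\ge0$ and $\kappa(R)\to0$ such that, for large $n$
and all $R\ge2$,
\[
S_n\psi_R\le(1+c_1\tau_n)\psi_R+\tau_n\kappa(R)\quad\text{on }E\times\PC.
\]
\end{prop}

\Pf (a) Let $\bar B_r(x)\subset D$, and let $\sigma$ be the first $k$ with $X_k\notin B_r(x)$.
Apply optional stopping and \eqref{scheme} to a non-negative $C^2$ function that vanishes at $x$
and equals $1$ outside $B_r(x)$. This gives
\begin{equation}\label{exit}
\Pb(\sigma\le N)\le c(x,r)N\tau_n.
\end{equation}
The required convergence at each point of $D$ follows. The functions $S^n_sf$, $s\le1$, are
uniformly Lipschitz, and $E\cap B_R$ has arbitrarily fine finite nets in $D$. This proves (a).

(b) Given $\ep$, choose $r$ so that, for large $n$, $|\tau_n^{-1}(S_nf-f)-l|\le\ep$ at all
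$(y,\eta)$ with $|y-x|<r$ and $\rho(\eta,m_0)<r$. Let $t$ be so small that $\rho(m_s,m_0)<r$ for
$s\le t$. Optional stopping and \eqref{exit} give
\[
\lim_n|\E f(X_{\sigma\wedge N})-f(x)-lt|\le\ep t+c(x,r)|l|t^2.
\]
The Markov property at $\sigma$, together with \eqref{exit} and the second estimate in
\eqref{scheme} for $C=\bar B_r(x)$, gives for large $R$
\[
\lim_n|\E f(X_N)-\E f(X_{\sigma\wedge N})|\le t\bigl(c(x,r)\omega(R,t)+2\|f\|\kappa_C(R/2)\bigr).
\]
Divide by $t$ and let $t\to0$, then $R\to\infty$, then $\ep\to0$.

(c) The claim is trivial for $|x|\ge R$, so let $|x|<R$. Fix $r\le1$ with $\bar B_r\subset D$, and
write $\tau=\tau_n$. For $|z|\le r$ couple $S_n(x,\mu;\cdot)$ and $S_n(z,\mu;\cdot)$ optimally, and
denote the images of the two variables under $\Pi_R$ by $X$ and $z+Z$. Put
\[
\beta=\E X-x,\qquad V=\E|X-x|^2,\qquad \Delta=\E|X|^2-|x|^2.
\]
These three quantities do not depend on $z$. From $\E|X-z-Z|^2\le(1+c\tau)|x-z|^2$ we get
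\[
\Delta-2(z,\beta)\le c\tau|x-z|^2+2\E(X-z,Z).
\]
By \eqref{scheme}, $\E|Z-\chi(Z)|\le\tau\int_1^{2R}\kappa_{\bar B_r}(u)\,du=\tau\,o(R)$ as
$R\to\infty$. Hence
\[
\E(X-z,Z)=(x-z,\E\chi(Z))+\E(X-x,\chi(Z))+\E(X-z,Z-\chi(Z))
\]
\[
\le c\tau R+c\sqrt{\tau V}+\tau\,o(R^2).
\]
Choosing $z$ of length $r$ and opposite to $\beta$ gives
\[
\Delta+2r|\beta|\le c\tau|x|^2+\tau\,o(R^2)+c\sqrt{\tau V}.
\]
Now $V=\Delta-2(x,\beta)\le\Delta^++2R|\beta|$. So the last term is at most
$\frac12\Delta^++2r|\beta|+c\tau R$. Thus $\Delta\le c_1\tau|x|^2+\tau\,o(R^2)$, and division by
$R^2$ completes the proof.

\end{document}
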